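\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\R}{{\mathbb R}}

\newtheorem{prob}{Problem}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{A short proof of Kupavskii's theorem on random subgraphs of Kneser and Schrijver graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kupavskii proved that, for a wide range of parameters, keeping each edge of the Schrijver graph $SG_{n,k}$ with probability $p$ barely lowers its chromatic number. We give a short proof of his theorem in full, using only the Borsuk--Ulam theorem and Descartes' rule of signs. Earlier proofs follow one most popular color. We equalize the frequencies of all colors at once, after which a union bound over colorings finishes the argument. The same proof gives more: for example, the chromatic number w.h.p.\ drops by at most $2$ whenever $n-2k\le pn/(5\ln n)$.
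\end{abstract}

\section{Introduction}

The Kneser graph $KG_{n,k}$, where $n\ge 2k$, is the disjointness graph of the $k$-subsets of $[n]=\{1,\ldots,n\}$. Lov\'asz \cite{Lov} confirmed Kneser's conjecture that $\chi(KG_{n,k})=n-2k+2$, and B\'ar\'any \cite{Bar} found a short proof based on Gale's lemma about points on a sphere. Call a subset of $[n]$ \textit{stable} if no two of its elements are neighbors on the cycle $1,2,\ldots,n,1$. Schrijver \cite{Sch} strengthened Gale's lemma and deduced that the subgraph $SG_{n,k}$ induced by the stable $k$-sets already has chromatic number $n-2k+2$.

For a graph $G$, let $G(p)$ be the random spanning subgraph that keeps each edge independently with probability $p$. Kupavskii \cite{Kup} gave a general lower bound on $\chi(SG_{n,k}(p))$, stated below as Theorem~\ref{th1}. His proof combines the Gale--Schrijver lemma, a covering of the sphere according to the most popular color, and a union bound over partitions of $[n]$ and over subfamilies of varying sizes.

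The simplest earlier proof that we know is due to Alishahi and Hajiabolhassan \cite{AH} and to Kupavskii \cite[Section~3]{Kup2}, who attributes the method to Alon. It gives each stable $(k+\ell)$-set the most popular color among its $k$-subsets, applies Schrijver's theorem to $SG_{n,k+\ell}$ to get a monochromatic complete bipartite subgraph of $SG_{n,k}$, and estimates the number of possible such subgraphs. For Kneser graphs and constant $p$, Kiselev and Kupavskii \cite{KK} obtained much sharper bounds when $k$ is small, by a considerably longer argument.

The proof below needs neither the Gale--Schrijver lemma nor Schrijver's theorem. It has no majority coloring, no choice of subfamilies and no estimates of binomial coefficients. We apply the Borsuk--Ulam theorem once, to an explicit map, and then count colorings. Section~\ref{secdisc} compares the proofs and says which ingredients are borrowed.

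\section{The main theorem and its corollaries}

Throughout the paper $k\ge 1$ and $\ell\ge 0$ are integers, $0<p\le 1$, and
$$s=k+\ell,\qquad d=n-2s+1,\qquad m=\binom{s}{k}.$$
Thus $d+1=\chi(KG_{n,k})-2\ell$. All parameters may depend on $n$, and ``w.h.p.'' means with probability tending to $1$ as $n\to\infty$.

\begin{thm}[Kupavskii \cite{Kup}]\label{th1}
Suppose that $k\ge 2$, $\ell\ge 1$ and $d\ge 2$, and write $t=\lceil m/d\rceil$. If there is an $\epsilon>0$ with
\begin{equation}\label{eqhyp}
(1-\epsilon)p>t^{-2}n\ln 3+2t^{-1}(1+\ln d),
\end{equation}
then w.h.p.\ $\chi(SG_{n,k}(p))\ge d+1$.
\end{thm}

We obtain it from the following inequality.

\begin{thm}\label{th2}
Whenever $d\ge 1$, we have
\begin{equation}\label{eqmain}
\Pr\bigl[\chi(SG_{n,k}(p))\le d\bigr]\le 3^n\,d^{2m}\,e^{-pm^2/d}.
\end{equation}
\end{thm}

\textbf{Remark 1.} Since $SG_{n,k}$ is a subgraph of $KG_{n,k}$, every lower bound on $\chi(SG_{n,k}(p))$ in this paper is also one on $\chi(KG_{n,k}(p))$.
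\medskip

The next two corollaries show what else \eqref{eqmain} gives. The proof of Theorem~\ref{th1} does not use them.

\begin{cor}\label{cor1}
If $\ell,d\ge 1$ and $pm\ge d(2\ln d+3)$, then $\chi(SG_{n,k}(p))\ge d+1$ with probability at least $1-e^{-n/6}$.
\end{cor}
\begin{proof}
The right-hand side of \eqref{eqmain} is at most $3^ne^{-3m}$. We have $m\ge s$ and $m\ge 3d$, so $n<2s+d\le 7m/3$. It remains to note that $9/7-\ln 3>1/6$.
\end{proof}

\begin{cor}\label{cor2}
Let $n\ge 2k$ and $\ell\ge 1$.\\
1. If $n-2k\le \frac{pn}{5\ln n}$, then w.h.p.\ $\chi(SG_{n,k}(p))\ge\chi(KG_{n,k})-2$.\\
2. If $p\binom{k+\ell}{k}\ge 3n\ln n$, then w.h.p.\ $\chi(SG_{n,k}(p))\ge\chi(KG_{n,k})-2\ell$.
\end{cor}
\begin{proof}
Take $\ell=1$ in the first part. Both claims are trivial if $d\le 0$, so it suffices to check the condition of Corollary~\ref{cor1} for large $n$. In the first part $m=k+1=(\frac12+o(1))n$, while $d(2\ln d+3)\le(\frac25+o(1))pn$. In the second, $d(2\ln d+3)\le 3n\ln n$ as soon as $\ln n\ge 3$.
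\end{proof}

For fixed $p$, the first conclusion was proved for $n-2k=o(\sqrt n)$ in \cite{Kup}, and for $n-2k$ up to order $n^{2/3}(\ln n)^{-1/3}$ in \cite{Kup2}. The range $n/\ln n$ appears to be new. The second part recovers the bounds for graphs that in \cite{Kup2} require the refined, multi-scale argument of Section~4 of that paper.

\section{Proof of Theorem \ref{th1}}

Let $A,B$ be disjoint stable $s$-sets. Their $k$-subsets are stable, so $SG_{n,k}$ contains the complete bipartite graph with parts $\binom Ak$ and $\binom Bk$, each of size $m$. We call this subgraph a \textit{block}.

\begin{lem}\label{lem1}
Let $d\ge 1$. For every coloring of the vertices of $SG_{n,k}$ with colors $1,\ldots,d$, some block has at least $m^2/d$ monochromatic edges.
\end{lem}

We first deduce both theorems from the lemma.

\begin{proof}[Proof of Theorem \ref{th2}]
There are at most $3^n$ blocks, and each has $d^{2m}$ colorings. If $\chi(SG_{n,k}(p))\le d$, then by the lemma one of these colored blocks has at least $m^2/d$ monochromatic edges, all of them absent from $SG_{n,k}(p)$. For a given colored block this has probability at most $(1-p)^{m^2/d}\le e^{-pm^2/d}$.
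\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $m/d>t-1$, $p\le 1$ and $t\le m$, condition \eqref{eqhyp} gives
$$\frac{pm}{d}>pt-1>\frac{n\ln 3}{m}+2\ln d+1.$$
Multiplying by $m$, we see that the right-hand side of \eqref{eqmain} is less than $e^{-m}$. This tends to $0$, because \eqref{eqhyp} forces $m\ge t>\sqrt n$.
\end{proof}

For the lemma we use two classical facts.

\medskip
\noindent\textbf{Borsuk--Ulam theorem} (see \cite{Mat}). \textit{For every continuous map $f:S^{d-1}\to\R^{d-1}$ there is a point $y$ with $f(y)=f(-y)$.}

\medskip
\noindent\textbf{Descartes' rule of signs.} \textit{If a nonzero real polynomial has $r$ positive roots, counted with multiplicity, then the sequence of its nonzero coefficients changes sign at least $r$ times.}

\begin{proof}[Proof of Lemma \ref{lem1}]
For $y\in S^{d-1}$ define $x=x(y)\in\R^n$ by
\begin{equation}\label{eqpoly}
(1-z)^{2s-1}(y_1z+\cdots+y_dz^d)=x_1z+\cdots+x_nz^n.
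\end{equation}
By Descartes' rule, $x$ has $2s$ nonzero coordinates that alternate in sign. As $2s$ is even, they also alternate around the cycle, so the indices of the $s$ positive ones form a stable set. Hence we may give each stable $s$-set $A$ a weight $w_A(y)$ proportional to $\prod_{i\in A}\max(x_i,0)$, with the weights summing to $1$. These weights are continuous in $y$.

Let $u_A\in\R^d$ be the vector whose $j$-th coordinate is the number of $k$-subsets of $A$ of color $j$, and put
$$f(y)=\sum_A w_A(y)\,u_A.$$
The coordinates of $f(y)$ sum to $m$, so $f$ maps $S^{d-1}$ continuously into an affine space of dimension $d-1$. Choose $y$ with $f(y)=f(-y)$. By the Cauchy--Schwarz inequality,
$$\sum_{A,B}w_A(y)\,w_B(-y)\,\langle u_A,u_B\rangle=\langle f(y),f(-y)\rangle=\|f(y)\|^2\ge\frac{m^2}{d}.$$
The left-hand side is a weighted average, so $\langle u_A,u_B\rangle\ge m^2/d$ for some $A,B$ with $w_A(y)\,w_B(-y)>0$. Since $x(-y)=-x(y)$, the vector $x(y)$ is positive on $A$ and negative on $B$. Thus $A$ and $B$ are disjoint, and $\langle u_A,u_B\rangle$ is the number of monochromatic edges in their block.
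\end{proof}

\section{Discussion}\label{secdisc}

The proof in \cite{AH,Kup2} has three layers: Schrijver's theorem, the majority coloring, and the count of monochromatic subgraphs. If Schrijver's theorem is taken for granted, the other two layers also fit into a few lines, so the saving that we claim concerns the argument as a whole. Lemma~\ref{lem1} replaces the first two layers at the price of the first alone: its case $\ell=0$ is Schrijver's bound $\chi(SG_{n,k})\ge n-2k+2$, and the proof for general $\ell$ is word for word the same. The third layer reduces to the count $d^{2m}$. We also get $m^2/d$ monochromatic edges, where the majority color guarantees about $m^2/d^2$, and this accounts for the stronger corollaries.

The first layer is a real part of the work. For $p=\ell=1$, fixed $n-2k\ge 3$ and large $k$, Theorem~\ref{th1} gives $\chi(KG_{n,k})\ge n-2k$. Stahl's homomorphism $KG_{n+2,k+1}\to KG_{n,k}$ \cite{Sta} extends this to all $k$, so any proof of Theorem~\ref{th1} proves Kneser's conjecture up to two colors. In our proof the only nonelementary input is the Borsuk--Ulam theorem, and the case of Descartes' rule that we use can be checked directly. Applying $(z\frac{\partial}{\partial z})^j$ to \eqref{eqpoly} at $z=1$ gives $\sum_i x_i\,i^j=0$ for $0\le j\le 2s-2$. If $x$ had at most $2s-2$ sign changes, then a polynomial $q$ with one root at a half-integer inside each change would have $\deg q\le 2s-2$ and $\sum_i x_iq(i)\ne 0$, a contradiction.

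Several ingredients come from earlier work. The passage to $(k+\ell)$-sets and the factor $3^n$ are from \cite{Kup}, and the blocks are those of \cite{AH,Kup2}. The identities above say that $x$ is an affine dependence of points on the moment curve, so \eqref{eqpoly} is Gale's construction in other coordinates. Obtaining stable sets from alternating signs is standard; see \cite{Zie,Meu,Fri}. Haviv \cite{Hav} proves the Lov\'asz--Kneser theorem by equalizing one continuous function per color, where the function records whether the color is present. Counting all colorings is the usual first moment argument for non-colorability of random graphs. The step that we believe to be new is to equalize the color \textit{counts} and to read the number of monochromatic edges off their inner product.

The factor $\ln d$ in Corollary~\ref{cor1} cannot be removed in general. For $k=1$ we have $SG_{n,1}=K_n$, and the corollary gives $\chi(K_n(1/2))=\Omega(n/\ln n)$ w.h.p., which is the true order of magnitude \cite{Bol}. For large $k$ there may be room for improvement, and our method does not answer the following question.

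\begin{prob}
Let $k=\lfloor n/3\rfloor$. Does $\chi(SG_{n,k}(1/2))\ge\chi(KG_{n,k})-2$ hold w.h.p.?
\end{prob}

\end{document}
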